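\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]
\usepackage{amssymb}
\usepackage{shuffle}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sh}{\mathbin{\shuffle}}
\newcommand{\CSF}{\mathrm{CSF}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[A short proof of the $t$-adic CSF]{A short proof of the cyclic sum formula for $t$-adic symmetric multiple zeta-star values}
\author{Claude}
\date{Autonomous unpublished manuscript}

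\begin{abstract}
Hirose, Murahara, and Ono deduced the cyclic sum formula for $t$-adic symmetric multiple zeta-star values from the classical one by means of an identity in the shuffle algebra. We give a short proof of this identity, and hence of the exact formula for every index. The point is to invert the generating series of the star values, after which the identity comes down to one telescoping sum. We also recover their comparison of regularizations and their formula for the non-star values.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Multiple zeta(-star) values and their $t$-adic symmetric versions}

An index is a finite, possibly empty, sequence $\bk=(k_1,\dots,k_r)$ of positive integers, and its weight is $\wt(\bk):=k_1+\dots+k_r$. If $k_r\ge2$, the series
\[
\zeta(\bk):=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad
\zeta^\star(\bk):=\sum_{0<n_1\le\dots\le n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}
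\]
converge. They are the multiple zeta value (MZV) and the multiple zeta-star value (MZSV) of $\bk$. Both are taken to be $1$ at the empty index $\varnothing$. These indices, including $\varnothing$, are called admissible. We write $\cZ$ for the $\bQ$-algebra spanned by the MZVs.

The harmonic and shuffle regularizations $\zeta^{\ast}$ and $\zeta^{\sh}$ of \cite{IKZ06} extend $\zeta$ to all indices. For $\bullet\in\{\ast,\sh\}$, put $\zeta^{\star,\bullet}(\bk):=\sum\zeta^\bullet(k_1\square\cdots\square k_r)$, where each $\square$ runs over a comma and a plus sign. A third extension $\zeta^{\star,KY}$ of $\zeta^\star$, due to Kaneko and Yamamoto \cite{KY18}, is recalled in Section 3.2.

For $\bl=(l_1,\dots,l_r)\in\bZ_{\ge0}^r$, we use the abbreviations
\[
|\bl|:=l_1+\dots+l_r,\quad
b(\bk;\bl):=\prod_{j=1}^r\binom{k_j+l_j-1}{l_j},\quad
\overline{\bk+\bl}:=(k_r+l_r,\dots,k_1+l_1).
\]

\begin{defn}\label{def:S}
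Let $\varphi$ be a function on indices with values in a commutative $\bQ$-algebra $K$. Define two functions with values in $K[[t]]$ by
\begin{align}
\overline{\varphi}(\bk)&:=(-1)^{\wt(\bk)}\sum_{\bl\in\bZ_{\ge0}^r}b(\bk;\bl)\,\varphi(\overline{\bk+\bl})\,t^{|\bl|},\label{eq:bar}\\
\varphi_{\hS}(\bk)&:=\sum_{i=0}^r\varphi(k_1,\dots,k_i)\,\overline{\varphi}(k_{i+1},\dots,k_r).\nonumber
\end{align}
\end{defn}

The series $\zeta^{\bullet}_{\hS}(\bk)$ with $\bullet\in\{\ast,\sh\}$ are Jarossay's $t$-adic symmetric multiple zeta values ($t$-adic SMZVs) \cite{Jar19}. The series $\zeta^{\star,\bullet}_{\hS}(\bk)$ with $\bullet\in\{\ast,\sh,KY\}$ are the $t$-adic symmetric multiple zeta-star values ($t$-adic SMZSVs) of Hirose, Murahara, and Ono \cite{HMO21}.

\section{Main results}
The theorems in this section are known. Our contribution is a short proof of Theorems \ref{thm:CSF} and \ref{thm:word}.

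\subsection{Cyclic sum formulas}
In all cyclic sums, $\bk=(k_1,\dots,k_r)$ is a non-empty index of weight $k$, and subscripts are read modulo $r$. Let $\delta_{\bk}$ be $1$ if $k_1=\dots=k_r=1$, and $0$ otherwise. The cyclic sum formula for MZVs goes back to Hoffman and Ohno \cite{HO03}. We shall use its star form.

\begin{thm}[Ohno--Wakabayashi \cite{OW06}]\label{thm:OW}
Every non-empty index $\bk$ satisfies
\[
\sum_{i=1}^r\sum_{j=0}^{k_i-2}\zeta^\star(j+1,k_{i+1},\dots,k_{i+r-1},k_i-j)=(1-\delta_{\bk})\,k\zeta(k+1).
\]
\end{thm}

The next theorem is the symmetric analogue of a formula of Kawasaki \cite{Kaw} for $\boldsymbol{p}$-adic finite multiple zeta-star values.

\begin{thm}[{\cite[Theorem 2.4]{HMO21}}]\label{thm:CSF}
Every non-empty index $\bk$ satisfies, in $\cZ[[t]]$,
\begin{align*}
&\sum_{i=1}^r\sum_{j=0}^{k_i-2}\zeta^{\star,KY}_{\hS}(j+1,k_{i+1},\dots,k_{i+r-1},k_i-j)\\
&=\sum_{i=1}^r\sum_{j=0}^\infty\zeta^{\star,KY}_{\hS}(j+1,k_{i+1},\dots,k_{i+r})\,t^j
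+k\zeta^{\star,KY}_{\hS}(k+1)\\
&\quad-\delta_{\bk}\bigl(1+(-1)^{k+1}\bigr)k\zeta(k+1).
\end{align*}
\end{thm}

It rests on an identity between words. The value $\zeta^{\star,KY}(\bk)$ is the image of an element $w^\star(\bk)$ of the shuffle algebra $\fH^1$ (see Section 3), and Definition \ref{def:S} gives $w^\star_{\hS}(\bk)\in\fH^1[[t]]$. Put
\begin{align*}
w^\star_{\CSF}(\bk)&:=\sum_{i=1}^r\sum_{j=0}^{k_i-2}w^\star(j+1,k_{i+1},\dots,k_{i+r-1},k_i-j)-kw^\star(k+1),\\
w^\star_{\CSF,\hS}(\bk)&:=\sum_{i=1}^r\sum_{j=0}^{k_i-2}w^\star_{\hS}(j+1,k_{i+1},\dots,k_{i+r-1},k_i-j)\\
&\qquad-\sum_{i=1}^r\sum_{j=0}^\infty w^\star_{\hS}(j+1,k_{i+1},\dots,k_{i+r})\,t^j-kw^\star_{\hS}(k+1).
\end{align*}

\begin{thm}[{\cite[Theorem 2.7]{HMO21}}]\label{thm:word}
Every non-empty index $\bk$ satisfies, in $\fH^1[[t]]$,
\[
w^\star_{\CSF,\hS}(\bk)=w^\star_{\CSF}(\bk)+(-1)^{k+1}\sum_{\bl\in\bZ_{\ge0}^r}b(\bk;\bl)\,w^\star_{\CSF}(\overline{\bk+\bl})\,t^{|\bl|}.
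\]
\end{thm}

The original proof has two main steps: a long sequence of transformations of branched $2$-posets \cite[Lemma 5.2]{HMO21}, and a rearrangement of multiple binomial sums \cite[Lemma 5.3]{HMO21}. We need neither. On generating series, the operation \eqref{eq:bar} is a reversal followed by the substitution $u\mapsto t-u$, and this removes the second step. The inverse of the generating series of $w^\star$ has single words as coefficients, and this reduces the first step to the telescoping sum in Lemma \ref{lem:tel}.

Our proof of Theorem \ref{thm:word} uses only the definitions. To deduce Theorem \ref{thm:CSF}, we use the same classical results as \cite{HMO21}: the existence of the shuffle regularization, Yamamoto's integral for MZSVs, and Theorem \ref{thm:OW}.

\begin{rem}
Related formulas have since been obtained in other settings. Takeyama and Tasaka \cite[Theorem 5.7 and Corollary 5.8]{TT23} prove a $q$-analogue by partial fractions, and reach $t$-adic values through their theory of limits at roots of unity. Hirose and Kawamura \cite{HK23} give a lifting with two parameters $(s,t)$. Hirose and Sato \cite{HS26} prove a much more general formula for iterated integrals by Stokes' theorem and a limiting argument, and deduce a refined version of the case $t=0$. We know of no earlier proof of Theorem \ref{thm:word} apart from the original one.
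\end{rem}

\subsection{Congruences modulo $\zeta(2)$}
The remaining theorems of \cite{HMO21} are not needed for the two above. We include them because they follow quickly in the same language.

\begin{thm}[{\cite[Theorems 2.1 and 2.2]{HMO21}}]\label{thm:cong}
Every index $\bk$ satisfies $\zeta^{\star,\sh}(\bk)\equiv\zeta^{\star,KY}(\bk)$ modulo $\zeta(2)\cZ$, and
\[
\zeta^{\star,\ast}_{\hS}(\bk)\equiv\zeta^{\star,\sh}_{\hS}(\bk)\equiv\zeta^{\star,KY}_{\hS}(\bk)\pmod{\zeta(2)\cZ[[t]]}.
\]
\end{thm}

The series $\zeta^\ast_{\hS}(\bk)$ and $\zeta^{\sh}_{\hS}(\bk)$ are congruent as well (see Section 5.1). Let $\zeta_{\hS}(\bk)$ be their common class in $(\cZ/\zeta(2)\cZ)[[t]]$.

\begin{thm}[{\cite[Theorem 6.1]{HMO21}}]\label{thm:nonstar}
Every non-empty index $\bk$ satisfies
\begin{align*}
&\sum_{i=1}^r\sum_{j=0}^{k_i-2}\zeta_{\hS}(j+1,k_{i+1},\dots,k_{i+r-1},k_i-j)
-\sum_{i=1}^r\zeta_{\hS}(k_{i+1},\dots,k_{i+r-1},k_i+1)\\
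&=\sum_{i=1}^r\sum_{j=0}^\infty\bigl\{\zeta_{\hS}(k_i+j+1,k_{i+1},\dots,k_{i+r-1})+\zeta_{\hS}(j+1,k_{i+1},\dots,k_{i+r})\bigr\}t^j.
\end{align*}
\end{thm}

Section 3 fixes the notation for words and generating series. Theorems \ref{thm:CSF} and \ref{thm:word} are proved in Section 4, and Theorems \ref{thm:cong} and \ref{thm:nonstar} in Section 5.

\section{Preliminaries for the proofs}
\subsection{Algebraic setup}
Put $\fH:=\bQ\langle x,y\rangle$, $\fH^1:=\bQ+y\fH$, and $z_k:=yx^{k-1}$. The shuffle product $\sh$ is the commutative and associative bilinear product on $\fH$ with unit $1$ such that
\begin{equation}\label{eq:shuffle}
wc\sh w'c'=(w\sh w'c')c+(wc\sh w')c'\qquad(w,w'\in\fH,\ c,c'\in\{x,y\}).
\end{equation}
Juxtaposition of words means concatenation, and it is performed before $\sh$. There is a unique algebra homomorphism $Z^{\sh}\colon(\fH^1,\sh)\to\cZ$ which sends $y$ to $0$ and $z_{k_1}\cdots z_{k_r}$ to $\zeta(\bk)$ for all admissible $\bk$ \cite{IKZ06}. By definition, $\zeta^{\sh}(\bk)=Z^{\sh}(z_{k_1}\cdots z_{k_r})$ for every $\bk$.

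\subsection{Kaneko--Yamamoto's regularization}
A $2$-poset is a finite poset $X$ whose elements are labelled by $x$ or $y$. Each linear extension of $X$, read from bottom to top, spells a word. Let $W(X)\in\fH$ be the sum of these words over all linear extensions. For a disjoint union, $W(X\sqcup X')=W(X)\sh W(X')$.

Given $\bk$, take disjoint chains $C_1,\dots,C_r$ such that $C_j$ spells $z_{k_j}$. Join them by the relations
\begin{equation}\label{eq:link}
\max C_{j+1}>\min C_j\qquad(1\le j<r),
\end{equation}
and call the resulting $2$-poset $X^\star(\bk)$. Following \cite{KY18}, define
\[
w^\star(\bk):=W(X^\star(\bk))\in\fH^1,\qquad\zeta^{\star,KY}(\bk):=Z^{\sh}(w^\star(\bk)).
\]
In particular, $w^\star(\varnothing)=1$ and $w^\star(k)=z_k$. Yamamoto's integral formula \cite[Corollary 1.3]{Yam17} states that $\zeta^{\star,KY}(\bk)=\zeta^\star(\bk)$ whenever $\bk$ is admissible.

\subsection{Generating series}
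Let $K$ be a commutative $\bQ$-algebra. Borrowing a term from \'Ecalle \cite{Eca03}, we call a family $f$ of series $f(u_1,\dots,u_r)\in K[[t,u_1,\dots,u_r]]$, one for each $r\ge0$, a mould. We denote the coefficient of $u_1^{k_1-1}\cdots u_r^{k_r-1}$ by $f[\bk]\in K[[t]]$. Moulds form an associative algebra under the product
\[
(f\cdot g)(u_1,\dots,u_r):=\sum_{i=0}^rf(u_1,\dots,u_i)\,g(u_{i+1},\dots,u_r).
\]
Its unit $1$ has the value $1$ for $r=0$ and vanishes for $r>0$. Put
\[
\overline f(u_1,\dots,u_r):=(-1)^rf(t-u_r,\dots,t-u_1),
\]
so that $\overline{f\cdot g}=\overline g\cdot\overline f$. The coefficient of $u^{k-1}$ in $-(t-u)^{k+l-1}$ is $(-1)^k\binom{k+l-1}{l}t^l$. Hence, on coefficients, $f\mapsto\overline f$ is exactly the operation \eqref{eq:bar}.

The terms of the cyclic sum formula are produced by three substitutions:
\begin{gather*}
Lf(u_1,\dots,u_r):=f(t,u_1,\dots,u_r),\qquad Rf(u_1,\dots,u_r):=f(u_1,\dots,u_r,0),\\
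Df(u_1,\dots,u_r):=f(u_1,\dots,u_r,u_1),
\end{gather*}
where $Df$ is taken to be $0$ for $r=0$. Indeed, for $r\ge1$,
\begin{equation}\label{eq:coeff}
(Df-Rf)[\bk]=\sum_{j=0}^{k_1-2}f[j+1,k_2,\dots,k_r,k_1-j],\qquad
Lf[\bk]=\sum_{j=0}^\infty f[j+1,\bk]\,t^j.
\end{equation}

The cyclic sum of $f$ is $\sum_{i=1}^rf(u_{i+1},\dots,u_r,u_1,\dots,u_i)$. We write $f\sim g$ if $f$ and $g$ have the same cyclic sum for every $r\ge1$. Since $K$ is commutative, a rotation of the variables carries the $i$-th term of $f\cdot g$ to the $(r-i)$-th term of $g\cdot f$. Thus
\begin{equation}\label{eq:trace}
f\cdot g\sim g\cdot f.
\end{equation}

\section{Cyclic sum formula for $t$-adic SMZSVs}
Throughout this section, $K=(\fH^1,\sh)$. Let $A$ be the mould with $A[\bk]=w^\star(\bk)$, and put $B:=\overline A$ and $S:=A\cdot B$. Then $S[\bk]=w^\star_{\hS}(\bk)$.

\subsection{The key identity}
We consider a variant of the product in which the two factors share one variable:
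\[
(f\diamond g)(u_1,\dots,u_r):=\sum_{i=1}^rf(u_1,\dots,u_i)\sh g(u_i,\dots,u_r).
\]

\begin{prop}\label{prop:key}
We have $B\diamond A=B\cdot LA+RB\cdot A$.
\end{prop}

To prove this, we pass to the inverses of $A$ and $B$. Put $z(u):=\sum_{k\ge1}z_ku^{k-1}=y(1-ux)^{-1}$ and
\[
P(u_1,\dots,u_r):=(-1)^rz(u_r)\cdots z(u_1),\qquad
Q(u_1,\dots,u_r):=z(t-u_1)\cdots z(t-u_r).
\]
Note that $Q=\overline P$. The first lemma is the $2$-poset form of the well-known antipode relation between MZVs and MZSVs. Alternating sums of this kind are used in \cite{KY18}.

\begin{lem}\label{lem:inv}
We have $P\cdot A=1$ and $B\cdot Q=1$.
\end{lem}

\begin{proof}
Let $\bk$ be non-empty. For $1\le i\le r$, define $X_i$ in the same way as $X^\star(\bk)$, but with the inequalities \eqref{eq:link} reversed for $j<i$. Put $W_i:=W(X_i)$ and $W_0=W_{r+1}:=0$. Then
\[
z_{k_i}\cdots z_{k_1}\sh w^\star(k_{i+1},\dots,k_r)=W_i+W_{i+1}\qquad(0\le i\le r).
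\]
This is clear for $i=0$ and $i=r$. For $0<i<r$, the left-hand side comes from the disjoint union of the chain $C_i<\dots<C_1$ and $X^\star(k_{i+1},\dots,k_r)$, and we sort its linear extensions according to the order of $\max C_{i+1}$ and $\min C_i$. The alternating sum over $i$ gives $(P\cdot A)[\bk]=0$. Hence $P\cdot A=1$, and $B\cdot Q=\overline{P\cdot A}=1$.
\end{proof}

\begin{lem}\label{lem:tel}
We have $Q\diamond P=-LP-RQ$.
\end{lem}

\begin{proof}
We first recall the generating form of Euler's decomposition (cf.\ \cite{IKZ06}). If $\alpha=az(u)$ and $\beta=bz(v)$, then $\alpha=ay+u\alpha x$ and $\beta=by+v\beta x$. By \eqref{eq:shuffle}, we get $\alpha\sh\beta=(a\sh\beta+\alpha\sh b)y+(u+v)(\alpha\sh\beta)x$, that is,
\[
\alpha\sh\beta=(a\sh\beta+\alpha\sh b)\,z(u+v).
\]
Apply this to
\begin{align*}
\alpha&=Q(u_1,\dots,u_i)=Q(u_1,\dots,u_{i-1})\,z(t-u_i),\\
\beta&=P(u_i,\dots,u_r)=-P(u_{i+1},\dots,u_r)\,z(u_i).
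\end{align*}
Here $u+v=t$ for every $i$. Writing $E_i:=Q(u_1,\dots,u_i)\sh P(u_{i+1},\dots,u_r)$, we obtain
\begin{align*}
(Q\diamond P)(u_1,\dots,u_r)&=\sum_{i=1}^r(E_{i-1}-E_i)\,z(t)
=P(u_1,\dots,u_r)\,z(t)-Q(u_1,\dots,u_r)\,z(t)\\
&=-P(t,u_1,\dots,u_r)-Q(u_1,\dots,u_r,0).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Lemma \ref{lem:inv} says that, for $r\ge1$,
\begin{align*}
A(u_1,\dots,u_r)&=-\sum_{q=1}^rP(u_1,\dots,u_q)\sh A(u_{q+1},\dots,u_r),\\
B(u_1,\dots,u_r)&=-\sum_{p=0}^{r-1}B(u_1,\dots,u_p)\sh Q(u_{p+1},\dots,u_r).
\end{align*}
Setting $u_1=t$ in the first formula gives $LA=-LP\cdot A$, and setting $u_r=0$ in the second gives $RB=-B\cdot RQ$. Substituting both formulas into $(B\diamond A)(u_1,\dots,u_r)$ gives
\[
\sum_{0\le p<i\le q\le r}B(u_1,\dots,u_p)\sh Q(u_{p+1},\dots,u_i)\sh P(u_i,\dots,u_q)\sh A(u_{q+1},\dots,u_r).
\]
Therefore, by Lemma \ref{lem:tel},
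\[
B\diamond A=B\cdot(Q\diamond P)\cdot A=-B\cdot LP\cdot A-B\cdot RQ\cdot A=B\cdot LA+RB\cdot A.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:CSF} and \ref{thm:word}}

\begin{proof}[Proof of Theorem \ref{thm:word}]
Expanding the product $S=A\cdot B$, we find
\[
LS=LB+LA\cdot B,\qquad RS=RA+A\cdot RB,\qquad DS\sim DA+DB+B\diamond A.
\]
For the last relation, note that $DS-DA-DB$ is the sum over $1\le i\le r$ of
\[
B(u_{i+1},\dots,u_r,u_1)\sh A(u_1,\dots,u_i),
\]
which is the $(r-i+1)$-th term of $(B\diamond A)(u_{i+1},\dots,u_r,u_1,\dots,u_i)$. By Proposition \ref{prop:key} and \eqref{eq:trace}, the terms containing both $A$ and $B$ cancel in the cyclic sum of $DS-RS-LS$. Hence
\[
DS-RS-LS\sim(DA-RA)+(DB-LB).
\]
From $B=\overline A$ we have $\overline{RA}=-LB$ and $\overline{DA}(u_1,\dots,u_r)=-B(u_r,u_1,\dots,u_r)$. The latter shows that $\overline{DA}\sim-DB$. Thus
\begin{equation}\label{eq:main}
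DS-RS-LS\sim(DA-RA)-\overline{(DA-RA)}.
\end{equation}

Now take cyclic sums, an operation that commutes with the bar, and read off the coefficient at $\bk$ by \eqref{eq:coeff} and \eqref{eq:bar}. The result is
\begin{align*}
&w^\star_{\CSF,\hS}(\bk)+kw^\star_{\hS}(k+1)=w^\star_{\CSF}(\bk)+kz_{k+1}\\
&\qquad+(-1)^{k+1}\sum_{\bl\in\bZ_{\ge0}^r}b(\bk;\bl)\bigl\{w^\star_{\CSF}(\overline{\bk+\bl})+(k+|\bl|)z_{k+|\bl|+1}\bigr\}t^{|\bl|}.
\end{align*}
It remains to cancel the terms of depth one. By definition,
\[
kw^\star_{\hS}(k+1)=kz_{k+1}+(-1)^{k+1}\sum_{m=0}^\infty k\binom{k+m}{m}z_{k+m+1}t^m.
\]
Since $\prod_j(1-t)^{-k_j}=(1-t)^{-k}$, we have
\begin{equation}\label{eq:binom}
\sum_{|\bl|=m}b(\bk;\bl)=\binom{k+m-1}{m}.
\end{equation}
The equality $(k+m)\binom{k+m-1}{m}=k\binom{k+m}{m}$ now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CSF}]
All indices in the definition of $w^\star_{\CSF}(\bk)$ are admissible. So Yamamoto's formula and Theorem \ref{thm:OW} give $Z^{\sh}(w^\star_{\CSF}(\bk))=-\delta_{\bk}k\zeta(k+1)$. Moreover, $\delta_{\overline{\bk+\bl}}$ equals $\delta_{\bk}$ if $|\bl|=0$ and vanishes otherwise. Applying $Z^{\sh}$ coefficientwise to Theorem \ref{thm:word}, we get
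\[
Z^{\sh}\bigl(w^\star_{\CSF,\hS}(\bk)\bigr)=-\delta_{\bk}\bigl(1+(-1)^{k+1}\bigr)k\zeta(k+1).
\]
This is the assertion, because the homomorphism $Z^{\sh}$ takes $w^\star_{\hS}$ to $\zeta^{\star,KY}_{\hS}$.
\end{proof}

\section{Cyclic sum formula for $t$-adic SMZVs}
\subsection{Comparison of the regularizations}
The computation below is a mould version of arguments found in \cite{KY18}, \cite[Section 4]{HMO21}, and \cite[Section 2]{HK23}.

Take $K=\cZ$, and let $N_\bullet$ and $M_\bullet$ be the moulds with coefficients $\zeta^\bullet(\bk)$ and $\zeta^{\star,\bullet}(\bk)$, respectively. For a mould $f$, put
\[
f^\star[\bk]:=\sum f[k_1\square\cdots\square k_r],\qquad f^\dagger[\bk]:=(-1)^rf[k_r,\dots,k_1].
\]
The map $\star$ preserves products, and $\dagger$ reverses them. We identify a series $F(X)=\sum_rc_rX^r\in\cZ[[X]]$ with the mould whose $r$-th member is the constant $c_r$. This identification respects products, and we have $F^\star=F$ and $F^\dagger=\overline F=F(-X)$.

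We quote two standard results. The regularization theorem \cite[Theorem 1]{IKZ06} and the antipode relation of the harmonic algebra \cite{Hof00,IKOO11} read
\begin{equation}\label{eq:reg}
N_{\sh}=N_\ast\cdot G(X),\qquad N_\ast^\dagger\cdot M_\ast=1,
\end{equation}
where $G(X):=\exp\bigl(\sum_{n\ge2}\zeta(n)(-X)^n/n\bigr)$. See also \cite[Section 2]{HK23} for these formulations.

\begin{proof}[Proof of Theorem \ref{thm:cong}]
Applying $Z^{\sh}$ to Lemma \ref{lem:inv} gives $N_{\sh}^\dagger\cdot M_{KY}=1$. Together with \eqref{eq:reg}, this yields
\[
M_{\sh}=N_{\sh}^\star=M_\ast\cdot G(X),\qquad M_{KY}=\bigl(G(-X)\cdot N_\ast^\dagger\bigr)^{-1}=M_\ast\cdot G(-X)^{-1}.
\]
Put $H:=G(X)G(-X)=\exp\bigl(\sum_{n\ge1}\zeta(2n)X^{2n}/n\bigr)$. Then
\[
M_{\sh}=M_{KY}\cdot H,\qquad
M_{\sh}\cdot\overline{M_{\sh}}=M_\ast\cdot H\cdot\overline{M_\ast},\qquad
M_{KY}\cdot\overline{M_{KY}}=M_\ast\cdot H^{-1}\cdot\overline{M_\ast}.
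\]
Since $\zeta(2n)\in\bQ\,\zeta(2)^n$, we have $H\equiv1$ modulo $\zeta(2)$, and the theorem follows.
\end{proof}

In the same way, $N_{\sh}\cdot\overline{N_{\sh}}=N_\ast\cdot H\cdot\overline{N_\ast}$, so $\zeta_{\hS}(\bk)$ is well defined. Applying \eqref{eq:binom} to each block of entries joined by plus signs shows that $\star$ commutes with the bar. Hence $M_\ast\cdot\overline{M_\ast}=(N_\ast\cdot\overline{N_\ast})^\star$, and Theorem \ref{thm:cong} gives
\begin{equation}\label{eq:star}
\zeta^{\star,KY}_{\hS}(\bk)\bmod\zeta(2)=\sum\zeta_{\hS}(k_1\square\cdots\square k_r).
\end{equation}

\subsection{Proof of Theorem \ref{thm:nonstar}}
We use cyclic derivatives \cite{RSS80}, whose connection with the cyclic sum formula goes back to \cite{HO03}. For MZVs, the equivalence of the star and non-star formulas is shown in \cite[Section 4]{IKOO11}.

For a letter $c$ and a word $w$, put $\partial_cw:=\sum_{w=acb}ba$, where $a$ and $b$ run over words, and extend $\partial_c$ linearly to $\fH$. Let $\sigma$ be the automorphism of $\bQ\langle x,y\rangle$ with $\sigma(x)=x$ and $\sigma(y)=x+y$. In the expansion of $\sigma(w)$, each $y$ comes from a $y$ of $w$, while an $x$ comes from either letter. This gives the chain rule
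\begin{equation}\label{eq:chain}
\partial_y\sigma=\sigma\partial_y,\qquad\partial_x\sigma=\sigma(\partial_x+\partial_y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nonstar}]
Define a linear map $\nu$ on $\fH$ by $\nu(x^{k_1-1}z_{k_2}\cdots z_{k_r}):=\zeta_{\hS}(k_1,\dots,k_r)$, and extend $\nu$ and $\sigma$ termwise to $\fH[[t]]$. By \eqref{eq:star}, the map $\nu\sigma$ gives the star values. The last term in Theorem \ref{thm:CSF} is zero for even $k$ and lies in $\zeta(2)\cZ$ for odd $k$. Modulo $\zeta(2)$, that theorem therefore says that
\[
\nu\sigma\bigl((\partial_xw)x-(1-tx)^{-1}y\,\partial_yw-k\,w|_{y=x}\bigr)=0
\]
for every word $w$ of length $k$ beginning with $y$. The expression in parentheses is unchanged when $w$ is rotated, and it vanishes for $w=x^k$. So the equality holds for every homogeneous $w\in\fH$ of degree $k$.

Take $w=\sigma^{-1}(v)$ with $v=z_{k_1}\cdots z_{k_r}$. Then $w|_{y=x}=v|_{y=0}=0$, and \eqref{eq:chain} gives
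\[
\nu\bigl((\partial_xv)x\bigr)-\nu\bigl((\partial_yv)x\bigr)=\sum_{j=0}^\infty\bigl\{\nu(x^{j+1}\partial_yv)+\nu(x^jy\,\partial_yv)\bigr\}t^j.
\]
These four terms are, in order, the four sums in Theorem \ref{thm:nonstar}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Eca03} J.~\'Ecalle, \emph{ARI/GARI, la dimorphie et l'arithm\'etique des multiz\^etas: un premier bilan}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 411--478.

\bibitem{HK23} M.~Hirose and H.~Kawamura, \emph{On a lifting of $t$-adic symmetric multiple zeta values}, arXiv:2311.00473.

\bibitem{HMO21} M.~Hirose, H.~Murahara, and M.~Ono, \emph{On variants of symmetric multiple zeta-star values and the cyclic sum formula}, Ramanujan J. \textbf{56} (2021), 467--489. Statement numbers refer to arXiv:2001.03832.

\bibitem{HS26} M.~Hirose and N.~Sato, \emph{The sandwiched cyclic sum formula and iterated integrals on loops}, arXiv:2612.37419.

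\bibitem{Hof00} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem{HO03} M.~E.~Hoffman and Y.~Ohno, \emph{Relations of multiple zeta values and their algebraic expression}, J. Algebra \textbf{262} (2003), 332--347.

\bibitem{IKOO11} K.~Ihara, J.~Kajikawa, Y.~Ohno, and J.~Okuda, \emph{Multiple zeta values vs.\ multiple zeta-star values}, J. Algebra \textbf{332} (2011), 187--208.

\bibitem{IKZ06} K.~Ihara, M.~Kaneko, and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{Jar19} D.~Jarossay, \emph{Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values}, arXiv:1412.5099.

\bibitem{KY18} M.~Kaneko and S.~Yamamoto, \emph{A new integral-series identity of multiple zeta values and regularizations}, Selecta Math. (N.S.) \textbf{24} (2018), 2499--2521.

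\bibitem{Kaw} N.~Kawasaki, \emph{Cyclic sum of $\widehat{\mathcal{A}}$-finite multiple zeta values} (in Japanese), RIMS K\^oky\^uroku \textbf{2160}.

\bibitem{OW06} Y.~Ohno and N.~Wakabayashi, \emph{Cyclic sum of multiple zeta values}, Acta Arith. \textbf{123} (2006), 289--295.

\bibitem{RSS80} G.-C.~Rota, B.~Sagan, and P.~R.~Stein, \emph{A cyclic derivative in noncommutative algebra}, J. Algebra \textbf{64} (1980), 54--75.

\bibitem{TT23} Y.~Takeyama and K.~Tasaka, \emph{Supercongruences of multiple harmonic $q$-sums and generalized finite/symmetric multiple zeta values}, Kyushu J. Math. \textbf{77} (2023); arXiv:2012.07067.

\bibitem{Yam17} S.~Yamamoto, \emph{Multiple zeta-star values and multiple integrals}, RIMS K\^oky\^uroku Bessatsu \textbf{B68} (2017), 3--14.

\end{thebibliography}

\end{document}
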